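\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline u}
\newcommand{\uo}{\overline u}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dv}{div}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[A short proof of one-dimensional symmetry]
{A short proof of one-dimensional symmetry for quasilinear anisotropic elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
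We give a short proof of two theorems of Sciunzi and Vuono on quasilinear anisotropic equations: stable solutions in $\R^2$ and bounded monotone solutions in $\R^3$, with bounded gradient, are one-dimensional. The proof uses no geometric Poincar\'e formula, no second order estimate across the critical set and no Modica type bound. It applies to general convex integrands with $p$-growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $u\in C^1(\R^N)$ be a weak solution of
\begin{equation}\label{eq}
-\dv a(\n u)=f(u)\quad\text{in }\R^N,\qquad a:=\n\Phi,
\end{equation}
so that $\int\la a(\n u),\n\varphi\ra=\int f(u)\varphi$ for all $\varphi\in C^1_c(\R^N)$. Throughout the paper $f\in C^1(\R)$, and the integrand $\Phi$ satisfies
\begin{itemize}
\item[$(h_\Phi)$]
\begin{enumerate}
\item[(i)] $\Phi\in C^1(\R^N)\cap C^3(\R^N\setminus\{0\})$, $\Phi(0)=0$ and $\n\Phi(0)=0$;
\item[(ii)] for some $p>1$, $\kappa\in[0,1)$ and $\gamma,\Gamma>0$, the matrix $A:=D^2\Phi$ obeys
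\[
\gamma(\kappa+|\xi|)^{p-2}\,\mathrm{Id}\le A(\xi)\le\Gamma(\kappa+|\xi|)^{p-2}\,\mathrm{Id}\qquad\forall\,\xi\neq0.
\]
\end{enumerate}
\end{itemize}
Sciunzi and Vuono \cite{SV} study the case $\Phi=B\circ H$, where $H$ is a Finsler norm. We check in Section \ref{sec:not} that their hypotheses on $B$ and $H$ imply $(h_\Phi)$.\footnote{Their hypothesis on $f$ is printed as $f\in C^{1,\beta}_{loc}(0,+\infty)$. Since they impose no sign on $u$ and define the primitive of $f$ on all of $\R$, we read it as a hypothesis on the whole line.}

We write $Z_u:=\{\n u=0\}$ for the critical set, and
\[
L_u(\varphi,\psi):=\int_{\R^N\setminus Z_u}\la A(\n u)\n\varphi,\n\psi\ra-f'(u)\varphi\psi\,dx .
\]

\begin{defn}
A weak solution $u$ is \emph{stable} if $L_u(\varphi,\varphi)\ge0$ for every $\varphi\in C^1_c(\R^N\setminus Z_u)$.
\end{defn}

\begin{rem}
The definition in \cite{SV} admits more test functions, so it implies this one. By mollification, the inequality extends to Lipschitz functions with compact support in $\R^N\setminus Z_u$.
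\end{rem}

We call $u$ \emph{one-dimensional} if $u(x)=u_0(\omega\cdot x)$ for some $u_0:\R\to\R$ and $\omega\in S^{N-1}$. For $\Phi=B\circ H$, the next two theorems are the main results of \cite{SV}.

\begin{thm}\label{T2}
Let $u\in C^1(\R^2)$ be a stable weak solution of \eqref{eq} with $\n u\in L^\infty(\R^2)$. Then $u$ is one-dimensional.
\end{thm}

The proof in \cite{SV} extends the geometric Poincar\'e formula of \cite{SZ,FSV} to the anisotropic setting, and needs weighted estimates for $D^2u$ near $Z_u$. We show instead that the positive part of every directional derivative solves the linearized equation, and then apply the Harnack inequality. The test functions are multiples of $(\partial_eu-\eps)^+$, so they never meet $Z_u$. The underlying linear principle is due to Berestycki, Caffarelli and Nirenberg \cite[Theorem 1.7]{BCN}, and its proof through positive parts follows Pinchover \cite{P}. Savin and Valdinoci \cite{SaV} obtained a criterion very close to Theorem \ref{crit} below, for a notion of stability based on domain deformations.

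\begin{thm}\label{T3}
Let $u\in C^1(\R^3)\cap W^{1,\infty}(\R^3)$ be a weak solution of \eqref{eq} with $\partial_{x_3}u>0$. Then $u$ is one-dimensional.
\end{thm}

The variant with $\partial_{x_3}u\ge0$ and $Z_u=\emptyset$, also considered in \cite{SV}, is treated in Remark \ref{weak}.

Theorem \ref{T3} reduces to an energy estimate. In \cite{SV} this estimate rests on the Modica type gradient bound of \cite{CFV} and on a classification of the limit profiles, and we need neither. As in Ambrosio and Cabr\'e \cite{AC}, we slide $u$ towards its limit profiles, which are one-dimensional by the planar theorem. However, we first cut $u$ at a level where the potential is minimal, and slide the two pieces in opposite directions (Lemma \ref{slide}). The choice of such a level between the profiles comes from Alberti, Ambrosio and Cabr\'e \cite{AAC}, who combine it with a minimality property proved by calibration; see \cite{FV} for calibrations in the quasilinear case. Here one integration by parts replaces minimality. The same lemma also rules out the oscillating profiles that a degenerate equation might have. Apart from interior regularity and the Harnack inequality, everything is proved below.

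For $-\Delta u=u-u^3$, the question goes back to De Giorgi \cite{DG}. It was answered in \cite{GG,BCN} for $N=2$ and in \cite{AC,AAC} for $N=3$, and isotropic quasilinear operators were treated in \cite{FSV}. For higher dimensions we refer to \cite{Sa,PKW} and to the recent preprints \cite{CFFFS,LLWWWW,OAI}. In the anisotropic case, \cite{LWWW} constructs a stable solution in $\R^4$ and a monotone solution in $\R^5$ which are not one-dimensional.

\section{Notation and preliminary results}\label{sec:not}

We write $v\wedge s=\min\{v,s\}$, $v\vee s=\max\{v,s\}$, $v^+=v\vee0$ and $u_3=\partial_{x_3}u$. Condition $(h_\Phi)$ is preserved by rotations and by restriction to linear subspaces. It makes $\Phi$ strictly convex, so
\[
P(\xi):=\la a(\xi),\xi\ra-\Phi(\xi)\ge0=P(0).
\]
Moreover, for $\xi\ne0$,
\begin{equation}\label{growth}
\Phi(\xi)=\int_0^1(1-t)\la A(t\xi)\xi,\xi\ra\,dt\ge c\,(\kappa+|\xi|)^{p-2}|\xi|^2\ge c'\,|A(\xi)|\,|\xi|^2 .
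\end{equation}

Let us verify $(h_\Phi)$ in the setting of \cite{SV}. There $B\in C^1([0,\infty))\cap C^3(0,\infty)$ satisfies $B(0)=B'(0)=0$, and both $B''(t)$ and $B'(t)/t$ are comparable to $(\kappa+t)^{p-2}$. The norm $H$ is $C^3$ away from the origin, and $D^2H(\xi)$ is positive definite on $\n H(\xi)^\perp$. Since $\n H$ is bounded, $\Phi=B\circ H$ satisfies (i). As for (ii), we have
\[
A=B''(H)\,\n H\otimes\n H+\frac{B'(H)}{H}\,HD^2H .
\]
The two scalar coefficients are comparable to $(\kappa+|\xi|)^{p-2}$, and the matrices $\n H\otimes\n H$ and $HD^2H$ are nonnegative, continuous and $0$-homogeneous. So it suffices that their sum be positive definite. By homogeneity, $\la\n H(\xi),\xi\ra=H(\xi)$ and $D^2H(\xi)\xi=0$. Hence every nonzero vector has the form $\lambda\xi+v$ with $v\perp\n H(\xi)$, and on it the sum takes the value $\lambda^2H^2+H\la D^2H\,v,v\ra>0$.

We use three classical facts.
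\begin{itemize}
\item[(R1)] A $C^1$ weak solution of \eqref{eq} is $C^2$ outside $Z_u$, where the equation is locally uniformly elliptic \cite[Chapter 4]{LU}.
\item[(R2)] The gradient of a bounded weak solution in $\R^N$ is H\"older continuous on unit balls, uniformly with respect to the center \cite[Theorem 1]{T}.
\item[(R3)] Let $w\ge0$ be a locally Lipschitz weak solution of $\dv(\mathcal A\n w)+cw=0$ in an open set, with $\mathcal A$ continuous and positive definite and $c$ continuous. If $w(x_0)=0$, then $w\equiv0$ near $x_0$. This follows from the Harnack inequality \cite[Theorem 8.20]{GT}.
\end{itemize}
By (R1) we can differentiate \eqref{eq} outside $Z_u$. Thus, for every direction $e$,
\begin{equation}\label{lin}
L_u(\partial_eu,\psi)=0\quad\text{for all Lipschitz $\psi$ with compact support in }\R^N\setminus Z_u .
\end{equation}

\section{Proof of Theorem \ref{T2}}

Both theorems will follow from one criterion, valid in any dimension.

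\begin{thm}\label{crit}
Let $u\in C^1(\R^N)$ be a stable weak solution of \eqref{eq} such that
\begin{equation}\label{R2}
\int_{B_R}\Phi(\n u)\le CR^2\qquad\forall\,R\ge1.
\end{equation}
Then $u$ is one-dimensional.
\end{thm}

\begin{proof}
Fix a unit vector $e$ and set $v=\partial_eu$. We claim that
\begin{equation}\label{plus}
L_u(v^+,\psi)=0\qquad\forall\,\psi\in C^1_c(\R^N\setminus Z_u).
\end{equation}
Given $\psi$, let $\eta$ be Lipschitz, compactly supported in $\R^N$ and equal to $1$ near the support of $\psi$. For $\eps>0$ put $w=(v-\eps)^+$. Then $w\eta$ and $w\eta^2$ are Lipschitz with compact support in $\R^N\setminus Z_u$. We have $L_u(v,w\eta^2)=0$ by \eqref{lin}, and $v=w+\eps$ where $w>0$. Therefore
\[
L_u(w\eta,w\eta)=L_u(w\eta,w\eta)-L_u(v,w\eta^2)
=\int_{\{w>0\}} w^2\la A(\n u)\n\eta,\n\eta\ra+\eps f'(u)w\eta^2\,dx .
\]
By stability, the form $L_u$ satisfies the Cauchy--Schwarz inequality, so
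\[
L_u(w,\psi)^2=L_u(w\eta,\psi)^2\le L_u(\psi,\psi)\,L_u(w\eta,w\eta).
\]
We use $w\le|\n u|$ and \eqref{growth}, and let $\eps\to0$. This gives
\[
L_u(v^+,\psi)^2\le C\,L_u(\psi,\psi)\int_{\R^N}\Phi(\n u)|\n\eta|^2 .
\]
Now take $\eta=1\wedge(2-j^{-1}\log_2|x|)^+$ with $j\in\mathbb N$ large. By \eqref{R2},
\[
\int_{\R^N}\Phi(\n u)|\n\eta|^2\le\frac C{j^2}\sum_{i=j}^{2j-1}4^{-i}\int_{B_{2^{i+1}}}\Phi(\n u)\le\frac Cj ,
\]
and \eqref{plus} follows as $j\to\infty$.

Let $x_0\notin Z_u$ and $e\perp\n u(x_0)$. By \eqref{plus}, the functions $(\partial_eu)^+$ and $(\partial_{-e}u)^+$ are nonnegative solutions of the linearized equation, and they vanish at $x_0$. By (R3), $\partial_eu\equiv0$ near $x_0$, and hence $\partial_e\n u\equiv0$ near $x_0$. The same applies at every point where the gradient equals $\n u(x_0)$. So the closed set $\{t\in\R:\n u(x_0+te)=\n u(x_0)\}$ is also open, and it is all of $\R$.

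Thus $\n u\equiv\n u(x_0)$ on the hyperplane $x_0+\n u(x_0)^\perp$. If two nonzero values of $\n u$ were not parallel, the corresponding hyperplanes would meet, which is impossible. Hence $\n u$ is everywhere parallel to a fixed vector, and $u$ is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\Phi(\n u)$ is bounded and $N=2$, condition \eqref{R2} holds.
\end{proof}

\section{Preliminaries for the proof of Theorem \ref{T3}}

In this section $W$ denotes a primitive of $-f$.

\subsection{The first integral}

\begin{lem}\label{ode}
Let $h\in C^1(\R)$ be bounded, let $|\omega|=1$, and suppose that $h(\omega\cdot x)$ is a weak solution of \eqref{eq}. Then
\[
W(h)-P(h'\omega)\equiv W(\inf h)=W(\sup h).
\]
In particular, the minimum of $W$ on $[\inf h,\sup h]$ is attained at both endpoints.
\end{lem}

\begin{proof}
The function $\phi(\tau)=\Phi(\tau\omega)$ is $C^1$, strictly convex and superlinear. Its Legendre transform $\phi^*$ is therefore $C^1$, with $(\phi^*)'=(\phi')^{-1}$. The equation says that $b=\phi'(h')$ is $C^1$ with $b'=W'(h)$. Hence $P(h'\omega)=\phi^*(b)$ has derivative $h'b'=(W(h))'$, and $W(h)-P(h'\omega)$ is constant. Since $h$ is bounded, each of $\inf h$ and $\sup h$ is approached along a sequence on which $h'\to0$, and this identifies the constant. The last assertion follows from $P\ge0$.
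\end{proof}

\subsection{The profiles at infinity}

Let $u\in C^1(\R^3)\cap W^{1,\infty}(\R^3)$ be a weak solution with $u_3\ge0$. We set
\[
u^t(x):=u(x+te_3),\qquad \ul=u^{-\infty}:=\lim_{t\to-\infty}u^t,\qquad \uo=u^{+\infty}:=\lim_{t\to+\infty}u^t .
\]
By (R2) the limits hold in $C^1_{loc}(\R^3)$. So $\ul$ and $\uo$ are weak solutions in $C^1\cap W^{1,\infty}$, and they depend only on $x'=(x_1,x_2)$.

\begin{lem}\label{prof}
If $u$ is stable, then $\ul$ and $\uo$ are one-dimensional.
\end{lem}

\begin{proof}
Let $v$ be either profile. On compact subsets of $\R^3\setminus Z_v$ we have $A(\n u^t)\to A(\n v)$ and $f'(u^t)\to f'(v)$ uniformly, so $v$ is stable in $\R^3$. As a function of $x'$, it solves \eqref{eq} in $\R^2$ with the integrand $\Phi(\cdot,0)$. Let $L'_v$ be the corresponding form. Take $\varphi\in C^1_c(\R^2\setminus\{\n v=0\})$ and $\psi\in C^1_c(\R)$ with $\int\psi^2=1$. Since $\int\psi\psi'=0$, the test function $\varphi(x')\psi(x_3)$ gives
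\[
0\le L'_v(\varphi,\varphi)+\int_\R(\psi')^2\int_{\R^2}A_{33}(\n v)\varphi^2 .
\]
Dilating $\psi$ makes $\int(\psi')^2$ arbitrarily small. Thus $v$ is stable in $\R^2$, and Theorem \ref{T2} applies.
\end{proof}

From now on $m=\inf u$ and $M=\sup u$, and $W$ is normalized by $\min_{[m,M]}W=0$. For a bounded rectangular box $Q$ we put
\[
\E(v):=\Phi(\n v)+W(v),\qquad E_Q(v):=\int_Q\E(v).
\]

\begin{lem}\label{slide}
Suppose that $u_3>0$, and let $s\in[m,M]$ satisfy $W(s)=0$. Then, for every box $Q$ and every $t\in[-\infty,+\infty]$,
\begin{align}
E_Q(u^t\wedge s)&\le E_Q(\uo\wedge s)+C_0\,\mathcal H^2(\partial Q\cap\{\ul<s\}),\label{low}\\
E_Q(u^t\vee s)&\le E_Q(\ul\vee s)+C_0\,\mathcal H^2(\partial Q\cap\{\uo>s\}),\label{up}
\end{align}
where $C_0=(M-m)\sup|a(\n u)|$.
\end{lem}

\begin{proof}
By (R1) we have $u\in C^2(\R^3)$, and \eqref{eq} gives $\partial_{x_3}\E(u)=\dv(u_3\,a(\n u))$. Hence, for any $C^1$ function $g:\R\to[0,1]$,
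\begin{equation}\label{id}
\partial_{x_3}\big[g(u)\E(u)\big]=\dv\big[g(u)u_3\,a(\n u)\big]+g'(u)u_3W(u)-g'(u)u_3P(\n u).
\end{equation}
Let $g$ be nonincreasing, so that the last term, taken with its sign, is nonnegative. We write \eqref{id} for $u^\tau$, for which $\partial_{x_3}=\partial_\tau$, and integrate over $x\in Q$ and $\tau\in(t,+\infty)$. The divergence theorem and the substitution $r=u^\tau(x)$ yield
\[
\int_Qg(u^t)\E(u^t)\le\int_Qg(\uo)\E(\uo)+\sup|a(\n u)|\int_{\partial Q}\int_{\ul}^{\uo}g(r)\,dr\,d\mathcal H^2+|Q|\int_m^M|g'|W\,dr .
\]
By the $C^1_{loc}$ convergence of $u^t$, this holds for infinite $t$ too.

Choose $g=1$ on $(-\infty,s-\delta]$ and $g=0$ on $[s,+\infty)$. Then the boundary term is at most $C_0\mathcal H^2(\partial Q\cap\{\ul<s\})$. Let $\delta\to0$. Since $W(s)=0$, the last term tends to zero, and
\[
\int_Qg(v)\E(v)\to\int_{Q\cap\{v<s\}}\E(v)=E_Q(v\wedge s)\qquad\text{for }v=u^t,\ \uo .
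\]
This proves \eqref{low}. For \eqref{up}, take $g$ nondecreasing, with $g=0$ on $(-\infty,s]$ and $g=1$ on $[s+\delta,+\infty)$. The last term of \eqref{id} is then nonpositive, and we integrate over $\tau\in(-\infty,t)$ in the same way.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
The solution is stable. Indeed, for $\varphi\in C^1_c(\R^3)$, \eqref{lin} gives
\[
L_u(\varphi,\varphi)=L_u(\varphi,\varphi)-L_u\Big(u_3,\frac{\varphi^2}{u_3}\Big)
=\int_{\R^3}u_3^2\Big\la A(\n u)\n\frac\varphi{u_3},\n\frac\varphi{u_3}\Big\ra\ge0 .
\]
Since $W(u)\ge0$, by Theorem \ref{crit} it is enough to show that
\begin{equation}\label{goal}
E_{Q_R}(u)\le CR^2,\qquad Q_R:=(-R,R)^3 .
\end{equation}
If $s\in[m,M]$ and $W(s)=0$, then $E_Q(u)=E_Q(u\wedge s)+E_Q(u\vee s)$. Adding \eqref{low} and \eqref{up} with $t=0$, we get
\begin{equation}\label{sum}
E_{Q_R}(u)\le E_{Q_R}(\uo\wedge s)+E_{Q_R}(\ul\vee s)+CR^2 .
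\end{equation}

By Lemma \ref{prof}, $\ul=h(\omega\cdot x')$ and $\uo=k(\theta\cdot x')$ with $\omega,\theta\in S^1$. Also $\ul<\uo$, because $u_3>0$. The closures of the ranges of $h$ and $k$ are $[m,m']$ and $[M',M]$, where $m'=\sup h$ and $M'=\inf k$. By Lemma \ref{ode},
\begin{equation}\label{ends}
W(m)=W(m')=\min_{[m,m']}W,\qquad W(M')=\min_{[M',M]}W .
\end{equation}

\emph{Case 1: $m'\le M'$.} By \eqref{ends}, the minimum of $W$ on $[m,M]$ is attained at some $s\in[m',M']$. Then $W(s)=0$ and $\uo\wedge s=\ul\vee s\equiv s$, so \eqref{sum} is \eqref{goal}.

\emph{Case 2: $m'>M'$.} The vectors $\omega$ and $\theta$ are parallel. Otherwise $\omega\cdot x'$ and $\theta\cdot x'$ could be prescribed independently, and $\ul<\uo$ would give $m'\le M'$. After a rotation about the $x_3$-axis we may thus write $\ul=h(x_1)$ and $\uo=k(x_1)$, with $h<k$.

Each of the two intervals in \eqref{ends} contains both $m'$ and $M'$, so the two minima are equal. The intervals cover $[m,M]$, so these minima are zero. Lemma \ref{ode} now reads
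\begin{equation}\label{equi}
W(h)=P(h'e_1),\qquad W(k)=P(k'e_1).
\end{equation}
In particular $\E(\ul)=\la a(h'e_1),h'e_1\ra\le C|h'|$, and \eqref{sum} with $s=m$ gives
\[
E_{Q_R}(u)\le E_{Q_R}(\ul)+CR^2\le CR^2\Big(1+\int_\R|h'|\Big).
\]
It remains to see that $\int_\R|h'|<\infty$.

Suppose not. As $h$ is bounded, $h'$ changes sign infinitely often, so it has signs $+,-,+,-$ at some points $\tau_1<\tau_2<\tau_3<\tau_4$. Let $\alpha$ and $\beta$ be maximum points of $h$ in $[\tau_1,\tau_2]$ and $[\tau_3,\tau_4]$ respectively. Then $h'(\alpha)=h'(\beta)=0$, $h(\alpha)>h(\tau_2)$ and $h(\beta)>h(\tau_3)$. Since also $k>h$,
\[
s:=\min\Big\{h(\alpha),\,h(\beta),\,\min_{[\alpha,\beta]}k\Big\}>\min_{[\alpha,\beta]}h .
\]
We have $k>s$ at $\alpha$ and at $\beta$. So $s$ is $h(\alpha)$, $h(\beta)$ or an interior minimum of $k$. In each case it is a critical value of $h$ or $k$, and $W(s)=0$ by \eqref{equi}.

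Apply \eqref{low} with this $s$, with $t=-\infty$ and with $Q=(\alpha,\beta)\times(-R,R)^2$. We have $\uo\wedge s\equiv s$ in $Q$, and $\ul\ge s$ on the two faces $x_1=\alpha$ and $x_1=\beta$. Only the other four faces contribute, so
\[
4R^2\int_\alpha^\beta\Phi\big((h\wedge s)'e_1\big)\,dx_1\le E_Q(\ul\wedge s)\le8C_0(\beta-\alpha)R .
\]
The integral on the left is positive, because $h\wedge s$ is not constant on $[\alpha,\beta]$. For large $R$ this is a contradiction. Hence \eqref{goal} holds in both cases.
\end{proof}

\begin{rem}\label{weak}
Suppose that $u\in C^1(\R^3)\cap W^{1,\infty}(\R^3)$ is a weak solution with $u_3\ge0$ and $Z_u=\emptyset$. By \eqref{lin} and (R3), either $u_3>0$ everywhere or $u_3\equiv0$. In the first case Theorem \ref{T3} applies. In the second case $u=\ul$, so Lemma \ref{prof} shows that $u$ is one-dimensional provided it is stable, as is assumed in \cite[Section 4]{SV}. Stability cannot be dropped in this second case. By \cite[Theorem 4.1]{DR}, for some smooth $f$ the equation $-\Delta u=f(u)$ has a solution in $W^{1,\infty}(\R^2)$ which has no critical points and is not one-dimensional.
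\end{rem}

\end{document}
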